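\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lap}{\mathcal L_p}
\newcommand{\intn}{\int_{\R^n}}

\begin{document}

\title{On marginals and the monotonicity of the $L^p$ volume product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cordero-Erausquin, Fradelizi and Langharst, extending work of Nakamura and Tsuji, proved that the $L^p$ volume product of an arbitrary nonnegative function increases along the heat flow and is largest for Gaussians. We give a short proof of their theorem in which nothing is differentiated along the flow. Both assertions come from one principle: normalized by its Gaussian value, the $L^p$ volume product cannot decrease when a variable is integrated out. The principle follows from a one-dimensional application of Jensen's inequality and from the Pr\'ekopa--Leindler inequality.
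\end{abstract}

\section{Introduction and main results}

This note concerns a sharp inequality for the Laplace transform
$$Lf(x):=\intn f(y)\,e^{x\cdot y}\,dy,\qquad x\in\R^n .$$
By a nonnegative function we mean a Borel function with values in $[0,\infty]$. We write $f\equiv0$ when $f$ vanishes almost everywhere, and we agree that $0\times\infty=0$. The exponents are fixed once and for all:
$$p\in(0,1),\qquad q=\frac p{p-1}<0,\qquad \kappa=-\frac1q=\frac1p-1>0 .$$
The $p$-Laplace transform of $f$ is $\lap f:=(L(f^{1/p}))^q$. If $f\not\equiv0$, it is finite everywhere, and H\"older's inequality shows that it is log-concave. The translates $\tau_zf=f(\cdot-z)$ satisfy $\lap(\tau_zf)(x)=e^{q\,x\cdot z}\lap f(x)$. We put
$$J(f):=\inf_{z\in\R^n}\intn\lap(\tau_zf)=\inf_{z\in\R^n}L(\lap f)(z),$$
so that the \emph{$L^p$ volume product} of~\cite{CFL} reads
$$M_p(f):=\Big(\intn f\Big)\inf_z\Big(\intn\lap(\tau_zf)(x/p)\,dx\Big)^{-p/q}
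=\Big(\intn f\Big)\big(p^nJ(f)\big)^{1-p}.$$
Let $\gamma_t(x)=e^{-|x|^2/(2t)}$ and $g_t=(2\pi t)^{-n/2}\gamma_t$. The heat and Fokker--Planck evolutions of $f$ start from $f$ and are given for $t>0$ by
\begin{equation}\label{eq:flows}
E_tf=f*g_t,\qquad P_tf(x)=e^{nt/2}\,(E_{e^t-1}f)(e^{t/2}x).
\end{equation}
Our purpose is to prove the main result of Cordero-Erausquin, Fradelizi and Langharst~\cite[Theorem 1.5]{CFL} in a simpler way.

\begin{thm}[Cordero-Erausquin, Fradelizi, Langharst]\label{t:main}
For every nonnegative function $f$ on $\R^n$, the maps $t\mapsto M_p(E_tf)$ and $t\mapsto M_p(P_tf)$ are non-decreasing on $[0,\infty)$ and bounded above by
$$M_p(\gamma_1)=\big[p^{-p}(1-p)^{1-p}\big]^{n/2}(2\pi)^{n(1-p)}.$$
\end{thm}

Let us recall where this statement comes from. When $p\to0^+$, the bound $M_p(f)\le M_p(\gamma_1)$ yields the functional Blaschke--Santal\'o inequality of Ball~\cite{Ball} and of Artstein, Klartag and Milman~\cite{AKM}. Nakamura and Tsuji~\cite{NT1} discovered Theorem~\ref{t:main} for even functions. Their argument was streamlined at $p=0$ in~\cite{CGNT}, and Mastrantonis~\cite{M2} treated log-concave functions independently of~\cite{CFL}. All these proofs differentiate along the flow. In~\cite{CFL}, the sign of the derivative is obtained from the variance Brascamp--Lieb inequality and the Cram\'er--Rao inequality, for $f$ bounded and compactly supported. One also needs the minimizing translation to be differentiable in time, and a continuity theory for $J$ in order to let $t\to0$, to let $t\to\infty$, and to reach general $f$. Upper bounds of Blaschke--Santal\'o type have also been obtained by Gaussian saturation~\cite{NT2,NT3,CW} and, at $p=0$, by induction on the dimension~\cite{L1} or by stochastic calculus~\cite{CFM,L2}. These works do not prove monotonicity along the flow.

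We shall deduce both halves of Theorem~\ref{t:main} from a statement in which no flow appears. Changing variables, we see that
\begin{equation}\label{eq:dil}
J\big(c^nf(c\,\cdot)\big)=J(f),\qquad c>0 .
\end{equation}
Since $\lap g_1(x)=(2\pi p^q)^{n/2}e^{pq|x|^2/2}$, it follows that for all $t>0$,
\begin{equation}\label{eq:gauss}
J(g_t)=\Lambda^n,\qquad\text{where}\quad \Lambda:=\frac{2\pi\sqrt{1-p}}{p}\;p^{q/2},
\end{equation}
and that $M_p(\gamma_1)=M_p(g_1)=(p\Lambda)^{n(1-p)}$. It is convenient to allow $n=0$. The space $\R^0$ is a point of mass one, a function $f$ on it is a number, and $J(f)=\lap f=f^{q/p}$.

\begin{thm}[Marginals]\label{t:marg}
Let $n\ge0$ and $m\ge1$. Let $F$ be a nonnegative function on $\R^n\times\R^m$, and let $f(u)=\int_{\R^m}F(u,v)\,dv$. Then
$$J(F)\le\Lambda^m\,J(f).$$
\end{thm}

Integrating out all the variables gives the upper bound in Theorem~\ref{t:main}, and the choice $F(u,v)=f(u-v)g_t(v)$ gives the monotonicity. The advantage of Theorem~\ref{t:marg} is that it can be proved one variable at a time. Beyond basic real analysis, the only result we use without proof is the Pr\'ekopa--Leindler inequality.

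We are not aware of an earlier statement of Theorem~\ref{t:marg}, but the ingredients of its proof have a history. Monotone changes of variables on the line are the basis of Barthe's proof of the sharp Young inequality and its converse~\cite{Barthe}. The coupling through correlated Gaussians in Section~\ref{sec:line} was used by Bai, Wu and \"Ozg\"ur~\cite{BWO} when one of the two laws is Gaussian. Realizing two laws on one Gaussian space and bounding their covariance from below is the strategy of Courtade, Fathi and Mikulincer~\cite{CFM}. The use of a Brunn--Minkowski type inequality on the slices of a polar goes back to Meyer and Pajor~\cite{MP}; see~\cite{BMR,M1} for $L^p$-polar bodies. Finally, viewing a convolution as a marginal and applying an inequality on each fiber is Ball's device from Brascamp--Lieb theory, which Nakamura and Tsuji~\cite{NT2} adapted to self-convolutions of even functions.

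\medskip
The plan is the following.
\begin{itemize}
\item Section~\ref{sec:line} contains the one-dimensional inequality that produces the constant $\Lambda$.
\item In Section~\ref{sec:proofs} we apply it on fibers to prove Theorem~\ref{t:marg}, and we deduce Theorem~\ref{t:main}.
\item Section~\ref{sec:app}, which is not needed for these proofs, recovers the centered Laplace transform inequalities of~\cite{CFL} and raises a question.
\end{itemize}

\section{Laplace transform on the line}\label{sec:line}

Let $\varphi$ be the standard Gaussian density on $\R$. For $r\in[0,1)$, we write $\E_r$ for the expectation when $(X,Y)$ is a Gaussian pair with standard marginals and correlation $r$, and $\varphi_r$ for the density of this pair. We omit the index when only the marginals matter. We will use two classical identities:
\begin{equation}\label{eq:plackett}
\partial_r\varphi_r(s,t)=\partial_s\partial_t\varphi_r(s,t),\qquad
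\E_r\log\frac{\varphi_0}{\varphi_r}(X,Y)=\frac12\log(1-r^2).
\end{equation}
The first one, due to Plackett~\cite{Pl}, can be read on the Fourier transform $e^{-(\xi^2+2r\xi\eta+\eta^2)/2}$ of $\varphi_r$. The second holds because $\E_r\log\varphi_0=-\log(2\pi e)$ and $\E_r\log\varphi_r=-\log(2\pi e\sqrt{1-r^2})$.

Let $g$ be a bounded, compactly supported probability density on $\R$. Its entropy $h(g):=-\int g\log g$ is an absolutely convergent integral. By the \emph{monotone map} of $g$ we mean the bounded increasing function $S$ whose value at $s$ is the smallest solution of
$$\int_{-\infty}^{S(s)}g=\int_{-\infty}^s\varphi .$$
The variable $S(X)$ has density $g$. In particular, it almost surely avoids the null set where the primitive of $g$ fails to have derivative $g$. As $S$ is differentiable almost everywhere, the chain rule gives $g(S)S'=\varphi$ almost everywhere. Hence
\begin{equation}\label{eq:entropy}
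\E\log S'(X)=h(g)-\tfrac12\log(2\pi e).
\end{equation}

\begin{lem}\label{l:cov}
Let $g$ and $\nu$ be bounded, compactly supported probability densities on $\R$, with monotone maps $S$ and $T$. If $\int y\,\nu(y)\,dy=0$, then for every $\rho\in(0,1)$,
$$\E_\rho[S(X)T(Y)]\ge\frac{\rho}{2\pi e}\,e^{h(g)+h(\nu)} .$$
\end{lem}

\begin{proof}
Since $S$ and $T$ are bounded, we may differentiate under the integral sign, use~\eqref{eq:plackett}, and integrate by parts in each variable. The Stieltjes measures $dS$ and $dT$ dominate $S'(s)\,ds$ and $T'(t)\,dt$, so
$$\frac d{dr}\E_r[S(X)T(Y)]=\iint\varphi_r(s,t)\,dS(s)\,dT(t)\ge\E_r[S'(X)T'(Y)] .$$
By Jensen's inequality and~\eqref{eq:entropy}, the last term is at least
$$\exp\big(\E\log S'(X)+\E\log T'(Y)\big)=\frac{e^{h(g)+h(\nu)}}{2\pi e},$$
whatever the value of $r$. Integrate over $[0,\rho]$, and note that $\E_0[S(X)T(Y)]=\E S(X)\,\E T(Y)=0$.
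\end{proof}

\begin{prop}\label{p:line}
Let $\nu$ be a bounded, compactly supported probability density on $\R$ with $\int y\,\nu(y)\,dy=0$. For every nonnegative function $g$ on $\R$ and every bounded Borel function $\psi:\R\to\R$,
\begin{equation}\label{eq:line}
\int_\R L(g^{1/p})\,e^{\psi}\,\nu\ \ge\ \Big(\frac{e^{h(\nu)}}{\Lambda}\Big)^{\kappa}\,e^{\int\psi\,\nu}\,\Big(\int_\R g\Big)^{1/p}.
\end{equation}
\end{prop}

\begin{proof}
By monotone convergence and homogeneity, we may assume that $g$ is a bounded, compactly supported probability density. Let $S$ and $T$ be as in Lemma~\ref{l:cov}, let $\rho=\sqrt{1-p}$, and set
$$W=\kappa\log g(S(X))+S(X)T(Y)+\psi(T(Y)).$$
Because $g^{1/p}=g^\kappa g$, the left-hand side of~\eqref{eq:line} equals $\E_0\,e^W$. Jensen's inequality and~\eqref{eq:plackett} give
$$\E_0\,e^W=\E_\rho\Big[e^W\,\frac{\varphi_0}{\varphi_\rho}(X,Y)\Big]\ge\sqrt p\;e^{\E_\rho W}.$$
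Put $a=h(g)+h(\nu)+\log\frac{\rho}{2\pi\kappa}$. By Lemma~\ref{l:cov}, $\E_\rho[S(X)T(Y)]\ge\kappa e^{a-1}\ge\kappa a$. The entropy of $g$ now cancels:
$$\E_\rho W\ge-\kappa h(g)+\kappa a+\int\psi\,\nu=\kappa h(\nu)+\kappa\log\frac\rho{2\pi\kappa}+\int\psi\,\nu .$$
This proves~\eqref{eq:line}, since $\sqrt p\,\big(\frac{\rho}{2\pi\kappa}\big)^\kappa=\sqrt p\,\big(\frac{p}{2\pi\sqrt{1-p}}\big)^\kappa=\Lambda^{-\kappa}$.
\end{proof}

\section{Proof of Theorem~\ref{t:marg} and Theorem~\ref{t:main}}\label{sec:proofs}

\subsection{Preliminary facts}

We use the Pr\'ekopa--Leindler inequality (see~\cite{Pr,Gardner}) in the following form. Let $\lambda_1,\dots,\lambda_N>0$ have sum $1$, and let $H,\Theta_1,\dots,\Theta_N$ be nonnegative integrable functions on $\R^n$ such that $H(\sum_j\lambda_jx_j)\ge\prod_j\Theta_j(x_j)^{\lambda_j}$ for all $x_1,\dots,x_N\in\R^n$. Then
\begin{equation}\label{eq:PL}
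\intn H\ge\prod_{j=1}^N\Big(\intn\Theta_j\Big)^{\lambda_j}.
\end{equation}
For $n=0$ this is a tautology. The next fact takes care of degenerate situations.

\begin{fact}\label{f:half}
Let $f\not\equiv0$ be a nonnegative function on $\R^n$, $n\ge1$.
\begin{enumerate}
\item[(i)] If $\int_{\{y\cdot\theta>0\}}f>0$ for every unit vector $\theta$, then there is $c>0$ such that $Lf(x)\ge c\,e^{c|x|}$ for all $x$.
\item[(ii)] If $\int_{\{x\cdot\theta>0\}}\lap f=0$ for some unit vector $\theta$, then $J(f)=0$.
\end{enumerate}
\end{fact}

\begin{proof}
(i) The sets $\{\theta\,;\ \int_{\{y\cdot\theta>1/k\}}f>1/k\}$, $k\ge1$, are open by Fatou's lemma. They increase with $k$ and cover the unit sphere, so one of them is the whole sphere. Take $c=1/k$.

(ii) Translating $f$ changes neither $J(f)$ nor the zero set of $\lap f$. We may thus assume that some bounded subset of $\{f>0\}$ of positive measure has its centroid at the origin. Then (i) applies to $f^{1/p}$, and so $\lap f$ is integrable. By dominated convergence, $L(\lap f)(s\theta)\to0$ as $s\to+\infty$.
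\end{proof}

\subsection{Proof of Theorem~\ref{t:marg}}

By iteration, it is enough to treat $m=1$. If $F\equiv0$ then $J(f)=\infty$, so we assume that $F\not\equiv0$. A translation of $F$ in the variable $u$ translates $f$ and preserves $J(F)$. It therefore suffices to show that
$$J(F)\le B:=\Lambda\intn\lap f,$$
and we may suppose that $B<\infty$. Let $G=\lap F$, a finite log-concave function of $(x,y)\in\R^n\times\R$. By Fact~\ref{f:half}(ii), we may also suppose that $G$ has positive mass on each side of the hyperplane $\{y=0\}$.

\medskip\noindent\emph{Step 1: step functions below $G$.}
Consider a function
\begin{equation}\label{eq:step}
\Theta(x,y)=\sum_{j=1}^N\Theta_j(x)\,1_{I_j}(y),\qquad 0\le\Theta\le G\ \text{ everywhere},
\end{equation}
where the $I_j$ are disjoint bounded intervals of positive length and $a_j:=\intn\Theta_j\in(0,\infty)$. Assume that $\Theta$ has positive mass on each side of $\{y=0\}$. Then
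$$w\mapsto L\Theta(0,w)=\sum_ja_j\int_{I_j}e^{wy}\,dy$$
is smooth and tends to $\infty$ as $|w|\to\infty$. Let $A>0$ be its minimum, attained at $w_0$. We claim that $A\le B$.

Since the derivative vanishes at $w_0$, the probability density
$$\nu(y)=\frac{e^{w_0y}}{A}\sum_ja_j1_{I_j}(y)$$
has mean zero. Consequently, with $\lambda_j=\int_{I_j}\nu$,
\begin{equation}\label{eq:hnu}
e^{h(\nu)}=A\prod_ja_j^{-\lambda_j}.
\end{equation}
Fix $x_1,\dots,x_N\in\R^n$ with $\Theta_j(x_j)>0$ for all $j$, and put
$$\bar x=\sum_j\lambda_jx_j,\qquad K=\frac{e^{h(\nu)}}\Lambda\prod_j\Theta_j(x_j)^{\lambda_j}.$$
For each $u\in\R^n$, apply Proposition~\ref{p:line} to $g=F(u,\cdot)$ and to the function $\psi$ equal to $u\cdot x_j+\kappa\log\Theta_j(x_j)$ on $I_j$ and to $0$ outside these intervals. We get
$$K^\kappa\,e^{u\cdot\bar x}f(u)^{1/p}\le\sum_j\Theta_j(x_j)^\kappa\int_{I_j}\Big(\int_\R F(u,v)^{1/p}\,e^{u\cdot x_j+vy}\,dv\Big)\nu(y)\,dy .$$
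Integrate in $u$. Since $L(F^{1/p})=G^{-\kappa}$ and $\Theta\le G$, we find
$$K^\kappa\,L(f^{1/p})(\bar x)\le\sum_j\int_{I_j}\Big(\frac{\Theta_j(x_j)}{G(x_j,y)}\Big)^{\kappa}\nu(y)\,dy\le1 ,$$
that is, $\lap f(\bar x)\ge K$. In view of~\eqref{eq:hnu}, this says that
$$\frac\Lambda A\,\lap f\Big(\sum_j\lambda_jx_j\Big)\ge\prod_j\Big(\frac{\Theta_j(x_j)}{a_j}\Big)^{\lambda_j},$$
which also holds, trivially, when some $\Theta_j(x_j)$ is zero. Each $\Theta_j/a_j$ has integral $1$, so~\eqref{eq:PL} gives $B/A\ge1$, as claimed.

\medskip\noindent\emph{Step 2: exhaustion.}
Divide $[-k,k)^{n+1}$ into half-open dyadic cubes of side $2^{-k}$. Let $G_k$ be equal on each cube to the infimum of $G$ over that cube, and to $0$ outside $[-k,k)^{n+1}$. The sequence $(G_k)$ is non-decreasing and converges to $G$ wherever $G$ is continuous. Being log-concave, $G$ is continuous off the boundary of the convex set $\{G>0\}$, hence almost everywhere.

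For large $k$, the function $G_k$ thus has positive mass on each side of $\{y=0\}$, and it is of the form~\eqref{eq:step}. By Step 1, the sets
$$\{w\in\R\,;\ LG_k(0,w)\le B\}$$
are then compact and non-empty. They decrease with $k$, so they have a common point $w$. By monotone convergence, $J(F)\le LG(0,w)\le B$. \qed

\subsection{Proof of Theorem~\ref{t:main}}

If $f\equiv0$, then $M_p$ vanishes along both flows, so let $f\not\equiv0$. Integrating out all the variables of $f$ in Theorem~\ref{t:marg}, we obtain
\begin{equation}\label{eq:bound}
J(f)\le\Lambda^n\Big(\intn f\Big)^{-1/(1-p)} .
\end{equation}
Hence $J(f)$ is finite, and $M_p(f)\le(p\Lambda)^{n(1-p)}=M_p(\gamma_1)$. This includes the case $\int f=\infty$, where $J(f)=0$ and $M_p(f)=0$. Since $f$ is arbitrary, the bound also applies to $E_tf$ and $P_tf$.

Next, let $g\not\equiv0$ be another nonnegative function on $\R^n$, and let $F(u,v)=f(u-v)\,g(v)$, whose marginal is $f*g$. Linear changes of variables give
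$$\lap F(x,y)=\lap f(x)\,\lap g(x+y),\qquad L(\lap F)(z,w)=L(\lap f)(z-w)\,L(\lap g)(w).$$
Thus $J(F)=J(f)J(g)$, and Theorem~\ref{t:marg} yields
\begin{equation}\label{eq:conv}
J(f)\,J(g)\le\Lambda^n\,J(f*g).
\end{equation}
For $0\le s<t$, apply~\eqref{eq:conv} to $E_sf$ and $g_{t-s}$. By~\eqref{eq:gauss}, the result is $J(E_sf)\le J(E_tf)$. The heat flow preserves the integral, so $M_p(E_sf)\le M_p(E_tf)$. Finally, $M_p(P_tf)=M_p(E_{e^t-1}f)$ by~\eqref{eq:flows} and~\eqref{eq:dil}, which settles the Fokker--Planck case. \qed

\section{An application and a question}\label{sec:app}

\subsection{Centered inequalities}

For completeness, we derive the statements on centering from~\cite[Theorems 1.1 and 1.4]{CFL}. The tilting argument at the end of the proof is the usual one, and appears there too. Call a nonnegative function $g$ \emph{centered} if $0<\int(1+|x|)g(x)\,dx<\infty$ and $\int x\,g(x)\,dx=0$.

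\begin{cor}
Let $f\not\equiv0$ be a nonnegative function on $\R^n$. If $J(f)>0$, the infimum defining $J(f)$ is attained at exactly one point, which is the origin when $\lap f$ is centered. If $f$ or $\lap f$ is centered, then
\begin{equation}\label{eq:centered}
\intn\lap f\le\Lambda^n\Big(\intn f\Big)^{-1/(1-p)}.
\end{equation}
\end{cor}

\begin{proof}
If $J(f)>0$, the two parts of Fact~\ref{f:half} together show that $L(\lap f)$ tends to $\infty$ at infinity. This function is lower semi-continuous, and strictly convex on its domain, which is non-empty by~\eqref{eq:bound}. So it has a unique minimizer.

A centered function $g$ satisfies $Lg\ge\int g$, because $e^s\ge1+s$. If $\lap f$ is centered, we thus have $J(f)=\int\lap f$, and~\eqref{eq:centered} is~\eqref{eq:bound}. If $f$ is centered, then $\lap f$ decays exponentially, by Fact~\ref{f:half}(i) applied to $f^{1/p}$. Leaving aside the trivial case $\lap f\equiv0$, let $b$ be the barycenter of $\lap f$, and let $\tilde f(y)=f(y)e^{p\,b\cdot y}$. Then $\lap\tilde f=\lap f(\cdot+b)$ is centered and $\int\tilde f=Lf(pb)\ge\int f$. Hence~\eqref{eq:centered} for $\tilde f$ implies~\eqref{eq:centered} for $f$.
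\end{proof}

Applied to $f^p$ and raised to the power $1/q$, inequality~\eqref{eq:bound} becomes
$$\sup_z\|L(\tau_zf)\|_{L^q(\R^n)}\ge\Lambda^{n/q}\,\|f\|_{L^p(\R^n)},$$
and~\eqref{eq:centered} allows us to take $z=0$ when $f^p$ or $(Lf)^q$ is centered. By~\eqref{eq:gauss}, centered Gaussians give equality.

\subsection{A question on equality}

The computation leading to~\eqref{eq:conv} also shows that equality holds in Theorem~\ref{t:marg} when $F(u,v)=f(u)\,g(v-\ell(u))$, with $g$ a Gaussian density on $\R^m$ and $\ell$ an affine map. Our proof does not keep track of equality through Step 2. Are these, up to null sets, the only cases of equality with $0<J(F)<\infty$?

\end{document}
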